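\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XE}{\overline{X}^{n}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf A short proof of the exact rate of convergence of the Euler scheme for scalar SDEs driven by a fractional Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Neuenkirch and Nourdin showed that, for a scalar equation driven by a fractional Brownian motion with Hurst index $H>1/2$, the error of the Euler scheme multiplied by $n^{2H-1}$ converges almost surely, and they identified the limit. We give a short and elementary proof, both at a fixed time and in the uniform norm. The error satisfies a linear recursion, which we solve explicitly, and an induction on the grid index controls the solution. No change of variables, stochastic flow or a priori bound on the scheme is needed. The coefficients may be unbounded, the diffusion coefficient may vanish, and each coefficient needs one derivative less than in the original theorem.
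\end{abstract}

\section{Introduction}

Let $B=(B_t,\,t\in[0,1])$ be a fractional Brownian motion (fBm) with Hurst index $H\in(1/2,1)$. Thus $B$ is centered and Gaussian, $B_0=0$, and ${\rm E}|B_t-B_s|^2=|t-s|^{2H}$. With probability one its paths are $\alpha$-H\"older for every $\alpha<H$. We consider the scalar equation
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(X_s)\,dB_s+\int_0^t b(X_s)\,ds,\qquad t\in[0,1],
\end{equation}
where $x_0\in\R$. The integral against $B$ is a pathwise Riemann--Stieltjes (Young) integral. For the integrands that occur here it agrees with the Russo--Vallois forward integral, see \cite{RV}. We write $\mathcal C^k_b$ for the $\mathcal C^k$ functions whose derivatives of orders $1,\dots,k$ are bounded. The functions themselves may be unbounded. The following is standard.

\begin{prop}[\cite{NR}]\label{exist}
If $\sigma\in\mathcal C^2_b$ and $b\in\mathcal C^1_b$, then (\ref{sde}) has a unique solution whose paths are almost surely $\alpha$-H\"older for every $\alpha<H$.
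\end{prop}

Put $h=1/n$, $t_k=kh$ and $\Delta B_k=B_{t_{k+1}}-B_{t_k}$. The Euler scheme is given by
\begin{equation}\label{euler}
\XE_0=x_0,\qquad \XE_{t_{k+1}}=\XE_{t_k}+\sigma(\XE_{t_k})\Delta B_k+b(\XE_{t_k})h,\qquad 0\le k<n,
\end{equation}
and $\XE_t=\XE_{[nt]/n}$ between grid points. The main result of Neuenkirch and Nourdin \cite[Theorems 1 and 2]{NN} concerns $\sigma\in\mathcal C^3_b$ and $b\in\mathcal C^2_b$. With $D$ denoting the Malliavin derivative, it says that almost surely
\begin{eqnarray}
n^{2H-1}\big[\XE_1-X_1\big]&\longrightarrow&-\frac12\int_0^1\sigma'(X_s)D_sX_1\,ds,\label{nn1}\\
n^{2H-1}\big\|\XE-X\big\|_\infty&\longrightarrow&\frac12\sup_{t\in[0,1]}\Big|\int_0^t\sigma'(X_s)D_sX_t\,ds\Big|.\label{nn2}
\end{eqnarray}

Several proofs are known. The original one bounds the scheme a priori, expands the error in Doss--Sussmann coordinates, and then transforms the limit back. Hu, Liu and Nualart \cite[Section 10]{HLN} gave a simpler argument, which also covers systems and $L^p$ convergence. They work with bounded coefficients and treat the error as the solution of a linear Young equation. Their tools are uniform H\"older estimates for the scheme and for linear equations, together with Malliavin calculus. Aida and Naganuma \cite[Theorem 2.5]{AN1} simplified the scalar case in another way. They realize the scheme as the exact solution driven by a perturbed path, and differentiate the solution map. This requires $\inf\sigma>0$, and their statement gives convergence in probability along dyadic grids for smooth bounded coefficients. Later, Aida and Naganuma \cite{AN2} and Ueda \cite{U} treated rougher noises by differentiating along a family of recursions that interpolates between the scheme and the solution.

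In this paper we prove (\ref{nn1}) and (\ref{nn2}) for $\sigma\in\mathcal C^2_b$ and $b\in\mathcal C^1_b$. The argument rests on two observations.
\begin{description}
\item[(i)] On the grid, the error $Z$ satisfies an exact scalar recursion $Z_{k+1}=(1+a_k)Z_k-r_k$, where the local error $r_k$ involves only the true solution. So $Z$ is given explicitly in terms of $S_m=\sum_{k<m}\log(1+a_k)$.
\item[(ii)] The H\"older norm of $Z$ up to step $m$ controls that of $S$ up to step $m+1$. In turn, the norm of $S$ controls that of $Z$, with a factor that tends to zero. A single induction therefore bounds both on the whole of $[0,1]$.
\end{description}
This induction replaces the a priori estimates, the Gronwall arguments and the auxiliary equations of the earlier proofs. After it, one only has to pass to the limit in the explicit formula. The tools are Young's inequality and the law of large numbers for the squared increments of $B$.

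The ingredients, taken one at a time, are not new. Linearizing the error by averaged derivatives is classical in numerical analysis, and is used for stochastic equations in \cite{JP,HLN}. Products of one-step factors that approximate the Jacobian and weight the local errors appear in \cite{NN,AN2,U}. Inductive estimates on the grid for Euler schemes with rough drivers go back at least to Davie \cite{Da}, and Chouk and Gubinelli \cite[Theorem 2.6]{CG} bound a discrete H\"older norm of the Euler error. Our contribution is the combination of (i) and (ii), which we have not found elsewhere. We do not discuss the separate results of \cite{NN} on the Crank--Nicolson scheme for $H<1/2$.

Section 2 recalls Young's inequality and the formula for $D_sX_t$. The results are stated in Section 3 and proved in Section 4.

\section{Recalls on Young integrals and on the Malliavin derivative}

We need Young's inequality both for integrals and for sums. Note that in the version for sums nothing is assumed about $f_l$.

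\begin{lemma}[Young \cite{Y}]\label{young}
Let $\alpha,\beta\in(0,1]$ with $\gamma=\alpha+\beta>1$, and let $B$ be an $\alpha$-H\"older path with constant $N$. There is a constant $K$, depending only on $\gamma$, with the following properties.

(a) If $f$ is $\beta$-H\"older on $[s,t]$ with constant $M$, then $\int_s^tf\,dB$ exists and
$$\Big|\int_s^t(f_u-f_s)\,dB_u\Big|\le KMN(t-s)^{\gamma}.$$

(b) If $0\le j<l\le n$ and $|f_k-f_i|\le M(t_k-t_i)^\beta$ for $j\le i<k<l$, then
$$\Big|\sum_{k=j}^{l-1}(f_k-f_j)\Delta B_k\Big|\le KMN(t_l-t_j)^{\gamma}.$$
\end{lemma}
{\bf Proof.} Part (a) is the classical Young--Lo\`eve estimate. We recall the usual argument for (b). Denote the sum by $R_{jl}$, so that $R_{j,j+1}=0$. If $l-j\ge2$, take $i=[(j+l)/2]$ and write
$$R_{jl}=R_{ji}+R_{il}+(f_i-f_j)(B_{t_l}-B_{t_i}).$$
Neither subinterval is longer than $\frac23(t_l-t_j)$. Hence the bound follows by induction on $l-j$ as soon as $(2/3)^{\gamma-1}K+1\le K$.\fin

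Now let $\sigma\in\mathcal C^2_b$ and $b\in\mathcal C^1_b$, and define the continuous processes
$$L_t=\int_0^t\sigma'(X_u)\,dB_u+\int_0^tb'(X_u)\,du,\qquad
U_t=-\frac12\int_0^te^{L_t-L_s}(\sigma\sigma')(X_s)\,ds.$$
By Nourdin and Simon \cite{NS}, the Malliavin derivative of the solution is $D_sX_t=\sigma(X_s)e^{L_t-L_s}$ for $s\le t$. This is also the formula from which \cite{NN} starts. It gives
\begin{equation}\label{mall}
U_t=-\frac12\int_0^t\sigma'(X_s)D_sX_t\,ds.
\end{equation}
We use (\ref{mall}) only to write the limit in the notation of \cite{NN}. The proof works with the explicit definition of $U$.

\section{Exact rate of convergence}

Our first statement concerns the terminal time.

\begin{theorem}\label{thm1}
Let $H>1/2$, $\sigma\in\mathcal C^2_b$ and $b\in\mathcal C^1_b$. Then, as $n\to\infty$,
$$n^{2H-1}\big[\XE_1-X_1\big]\ \stackrel{\rm a.s.}{\longrightarrow}\ -\frac12\int_0^1\sigma'(X_s)D_sX_1\,ds.$$
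\end{theorem}

It is the case $t=1$ of the following uniform result.

\begin{theorem}\label{thm2}
Under the same assumptions, as $n\to\infty$,
$$\sup_{t\in[0,1]}\Big|n^{2H-1}\big[\XE_t-X_t\big]-U_t\Big|\ \stackrel{\rm a.s.}{\longrightarrow}\ 0.$$
In particular, (\ref{nn2}) holds.
\end{theorem}
{\bf Proof.} See Section 4.\fin

\begin{remark}{\rm
\begin{enumerate}
\item Only two properties of the path $B$ are used: it is $\alpha$-H\"older for one exponent $\alpha>\max\{1/2,\,2H-1\}$, and it satisfies the conclusion of Lemma \ref{qv} below. The rest of the proof is deterministic.
\item The bounds on the derivatives can be dropped if a solution is known to exist. Suppose that $\sigma\in\mathcal C^2$, $b\in\mathcal C^1$, and that for such a path $B$ equation (\ref{sde}) has an $\alpha$-H\"older solution on $[0,1]$. Cut off the coefficients outside the $1$-neighborhood of the range of $X$. The proof applies to the modified scheme, which therefore stays in this neighborhood for large $n$. It then coincides with (\ref{euler}).
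\end{enumerate}}
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with the only probabilistic ingredient. It is well known, and we include a proof for completeness.

\begin{lemma}\label{qv}
Almost surely, for every continuous $g:[0,1]\to\R$,
$$\max_{0\le m\le n}\Big|n^{2H-1}\sum_{k<m}g(t_k)(\Delta B_k)^2-\int_0^{t_m}g(s)\,ds\Big|\longrightarrow0.$$
\end{lemma}
{\bf Proof.} Let $Q_n(t)=n^{2H-1}\sum_{k:\,t_k<t}(\Delta B_k)^2$, so that ${\rm E}\,Q_n(t)\to t$. The correlations $\rho_{jk}=n^{2H}{\rm E}[\Delta B_j\Delta B_k]$ lie in $[0,1]$, because $x\mapsto|x|^{2H}$ is convex. Hence
$${\rm Var}\,Q_n(t)\le2n^{-2}\sum_{j,k<n}\rho_{jk}^2\le2n^{-2}\sum_{j,k<n}\rho_{jk}=2n^{2H-2}\,{\rm E}B_1^2=2n^{2H-2}.$$
A polynomial $F$ of degree two in a Gaussian vector satisfies $\|F\|_{L^p}\le(p-1)\|F\|_{L^2}$ for $p\ge2$, see \cite[Theorem 5.10]{Ja}. So ${\rm E}|Q_n(t)-{\rm E}\,Q_n(t)|^p$ is summable in $n$ when $p(1-H)>1$. Thus, almost surely, $Q_n(t)\to t$ for all rational $t\in[0,1]$, and then uniformly on $[0,1]$ by monotonicity. This is the claim for $g={\bf 1}_{[0,a)}$, and hence for linear combinations of such functions. These approximate any continuous $g$ uniformly on $[0,1)$, and $Q_n(1)$ is bounded, so the general case follows.\fin

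Fix $\alpha$ with $\max\{1/2,\,2H-1\}<\alpha<H$, and fix a sample point at which $B$ and $X$ are $\alpha$-H\"older and Lemma \ref{qv} holds. Constants $C,C_1,C_2$ may depend on this sample point, but not on $n$ or on any time or grid index. The symbols $O$ and $o$ are uniform in times and grid indices. We write $x_k=X_{t_k}$ and define the local error
$$r_k=x_{k+1}-x_k-\sigma(x_k)\Delta B_k-b(x_k)h.$$

\begin{lemma}\label{local}
We have $r_k=\frac12(\sigma\sigma')(x_k)(\Delta B_k)^2+O(h^{1+\alpha})$. In particular, $r_k=O(h^{2\alpha})$.
\end{lemma}
{\bf Proof.} Let $t_k\le u\le v\le t_{k+1}$. Since $2\alpha>1$, equation (\ref{sde}) and Lemma \ref{young}(a) give $X_v-X_u=\sigma(X_u)(B_v-B_u)+O(v-u)$. By Taylor's formula,
$$\sigma(X_v)-\sigma(X_u)=(\sigma\sigma')(X_u)(B_v-B_u)+O(v-u).$$
Therefore $f_u=\sigma(X_u)-\sigma(x_k)-(\sigma\sigma')(x_k)(B_u-B_{t_k})$ vanishes at $t_k$ and satisfies
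$$|f_v-f_u|\le Ch^\alpha(v-u)^\alpha+C(v-u)\le Ch^{1-\alpha}(v-u)^\alpha.$$
Since $\int_{t_k}^{t_{k+1}}(B_u-B_{t_k})\,dB_u=\frac12(\Delta B_k)^2$, we have
$$r_k-\frac12(\sigma\sigma')(x_k)(\Delta B_k)^2=\int_{t_k}^{t_{k+1}}f_u\,dB_u+\int_{t_k}^{t_{k+1}}\big(b(X_u)-b(x_k)\big)\,du.$$
Both integrals are $O(h^{1+\alpha})$, the first one by Lemma \ref{young}(a).\fin

For a sequence $f=(f_0,\dots,f_n)$ and $0\le m\le n$, set
$$\|f\|_m=\max_{k\le m}|f_k|+\max_{j<k\le m}\frac{|f_k-f_j|}{(t_k-t_j)^\alpha},$$
where an empty maximum is zero. We have $\|fg\|_m\le\|f\|_m\|g\|_m$, and hence $\|e^f\|_m\le e^{\|f\|_m}$.

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm2}.} (1) {\it A formula for the error.} Put $Z_k=\XE_{t_k}-x_k$ and
$$p_k=\int_0^1\sigma'(x_k+\theta Z_k)\,d\theta,\qquad q_k=\int_0^1b'(x_k+\theta Z_k)\,d\theta,\qquad a_k=p_k\Delta B_k+q_kh.$$
By (\ref{euler}) and the definition of $r_k$,
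$$Z_0=0,\qquad Z_{k+1}=(1+a_k)Z_k-r_k.$$
Since $\sigma'$ and $b'$ are bounded, $|a_k|\le Ch^\alpha\le1/2$ for large $n$. So we may define $S_m=\sum_{k<m}\log(1+a_k)$, and we obtain
\begin{eqnarray}
Z_m&=&-e^{S_m}\sum_{k<m}e^{-S_{k+1}}r_k,\label{Z}\\
S_{k+1}-S_k&=&p_k\Delta B_k+q_kh+O(h^{2\alpha}).\label{S}
\end{eqnarray}

\noindent
(2) {\it The induction.} Since $\sigma'$ is bounded and Lipschitz and $X$ is $\alpha$-H\"older, $\|p\|_m\le C(1+\|Z\|_m)$. Let $j<l\le m+1\le n$. The sum $\sum_{k=j}^{l-1}p_k\Delta B_k$ involves $p_k$ only for $k\le m$. By Lemma \ref{young}(b) with $\beta=\alpha$, it is at most $C\|p\|_m(t_l-t_j)^\alpha$ in absolute value. The other terms of (\ref{S}) add up to $O(t_l-t_j)$. As $S_0=0$, this gives
\begin{equation}\label{ind1}
\|S\|_{m+1}\le C_1(1+\|Z\|_m),\qquad 0\le m<n.
\end{equation}
On the other hand, each term of the sum in (\ref{Z}) is at most $Ch^{2\alpha}e^{\|S\|_m}$ in absolute value. The sequence of partial sums therefore has norm $\|\cdot\|_m$ at most $Ch^{2\alpha-1}e^{\|S\|_m}$, and so
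\begin{equation}\label{ind2}
\|Z\|_m\le C_2\,h^{2\alpha-1}e^{2\|S\|_m},\qquad 0\le m\le n.
\end{equation}
Take $n$ so large that $\delta:=C_2e^{4C_1}h^{2\alpha-1}\le1$. We have $\|Z\|_0=0$. If $\|Z\|_m\le\delta$, then $\|S\|_{m+1}\le2C_1$ by (\ref{ind1}), and hence $\|Z\|_{m+1}\le\delta$ by (\ref{ind2}). Consequently
$$\|Z\|_n\le\delta,\qquad\|S\|_n\le2C_1,\qquad\|p\|_n\le C.$$

\noindent
(3) {\it The limit of $S$.} The sequence $c_k=p_k-\sigma'(x_k)$ satisfies $c_0=0$, $|c_k|\le C\delta$ and $\|c\|_n\le C$. Hence, for $j<k$,
$$|c_k-c_j|\le C\min\{\delta,(t_k-t_j)^\alpha\}\le C\delta^{1-1/(2\alpha)}(t_k-t_j)^{1/2}.$$
Since $\delta\to0$, Lemma \ref{young}(b) with $\beta=1/2$ gives $\sum_{k<m}c_k\Delta B_k=o(1)$. Also $q_k=b'(x_k)+o(1)$, because $b'$ is uniformly continuous on bounded sets. Summing (\ref{S}), we get
\begin{equation}\label{SL}
S_m=\sum_{k<m}\big(\sigma'(x_k)\Delta B_k+b'(x_k)h\big)+o(1)=L_{t_m}+o(1).
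\end{equation}
The last step is the convergence of the Riemann sums, which is uniform in $m$ by Lemma \ref{young}(a) applied on each $[t_k,t_{k+1}]$.

\medskip
\noindent
(4) {\it Conclusion.} By (\ref{SL}) and the continuity of $L$, we have $e^{S_m-S_{k+1}}=e^{L_{t_m}-L_{t_k}}+o(1)$. Insert this and Lemma \ref{local} into (\ref{Z}):
$$n^{2H-1}Z_m=-\frac12\,e^{L_{t_m}}\,n^{2H-1}\sum_{k<m}\Big(e^{-L_{t_k}}(\sigma\sigma')(x_k)+o(1)\Big)(\Delta B_k)^2+O(n^{2H-1-\alpha}).$$
The last term tends to zero by the choice of $\alpha$. The $o(1)$ terms contribute $o(1)$, since $n^{2H-1}\sum_{k<n}(\Delta B_k)^2$ is bounded. Lemma \ref{qv} with $g=e^{-L}(\sigma\sigma')(X)$ now yields $n^{2H-1}Z_m=U_{t_m}+o(1)$, uniformly in $m$. Finally, for $t\in[t_m,t_{m+1})$ we have $\XE_t=\XE_{t_m}$, $n^{2H-1}(X_t-x_m)=O(n^{2H-1-\alpha})$ and $U_t=U_{t_m}+o(1)$. This proves the uniform convergence, and (\ref{nn2}) follows by (\ref{mall}).\fin

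\noindent
{\bf Proof of Theorem \ref{thm1}.} Take $t=1$ in Theorem \ref{thm2} and use (\ref{mall}).\fin

\end{document}
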